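\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\claim}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\sl Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\tp}{^{\rm T}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CM}{{\cal M}}
\newcommand{\ab}{\bar\alpha}

\begin{document}

\begin{center}
{\large\bf A short derivation of the first-order correction\\ for anharmonic chains out of equilibrium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the results of Lefevere and Schenkel on a chain of
oscillators with a weak quartic on-site potential, placed between two Langevin
heat baths. The first-order correction to the heat current is bounded in the
length of the chain. The correction to the temperature profile consists of a
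downward shift and of a term which, in the absence of harmonic pinning, is linear
and rises towards the colder bath. The proof uses two combinations of correlation
functions that obey an essentially free discrete wave equation. It gives exact
formulas for chains of any length.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the computation of the first anharmonic
correction to the stationary state of a chain of $N$ oscillators whose ends are
held at different temperatures. The harmonic chain was solved by Rieder, Lebowitz
and Lieb \cite{rll} and by Nakazawa \cite{nak}. Lefevere and Schenkel \cite{ls}
added a quartic on-site potential of strength $\lambda$ and computed the
derivative of the covariance at $\lambda=0$. They found that the correction to
the current is bounded in $N$. In the temperature profile, the term linear in the
temperature difference decays exponentially into the bulk if the chain has
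harmonic pinning. Otherwise it is a linear function of the position, with a slope
opposite to the one imposed by the baths. The term quadratic in the temperature
difference lowers the bulk temperature by an explicit constant. These results
form Theorem~5.1 below.

The proof in \cite{ls} has two stages. A general formula for stationary
covariances, in terms of the linearized stochastic flow, first leads to a linear
matrix equation. This equation is then solved by repeatedly inverting a commutator
with the discrete Laplacian. The right hand sides are full matrices, so that each
inversion produces nested sums, whose asymptotics must be worked out.

We bypass the general covariance formula, since the matrix equation follows from
stationarity and Wick's rule. Our main simplification is in the second stage. We
pass to two new unknown matrices, for which the source term in the bulk is zero
and tridiagonal, respectively. The term linear in the temperature difference is
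then given by a scalar three-term recurrence, solved twice, and the quadratic term
by a telescoping sum. The current is read off from the temperature of the first
oscillator. The resulting formulas are exact, and apply to any perturbation of the
pinning. They improve one of the two error terms in \cite{ls}, and show that the
other needs a polynomial prefactor.

Several ingredients are borrowed. The block form of the equations, the reflection
symmetry and the summation along diagonals come from \cite{rll,nak,ls}. Moment
equations with Gaussian factorization are standard, see e.g.\ \cite{bk}. So is the
Toeplitz-plus-Hankel form of solutions of the discrete wave equation, see
\cite{sm}. All that we need is proved below.

As in \cite{ls}, we do not construct the stationary state for $\lambda>0$. The
existence results of \cite{cehr,lu} do not cover quartic pinning with harmonic
coupling, and the difficulty is explained in \cite{hm}. An assumption on this
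state is used only to interpret the solution of the matrix equation as a
derivative. We also give an interpretation that requires no assumption.

Section~2 describes the model and Section~3 derives the first-order equations.
In Section~4 we solve them for a general perturbation of the pinning. Section~5
applies the solution to the current and to the temperature profile.

\section{The model}

Let $N\geq2$, $\omega,\gamma>0$ and $\kappa,\lambda\geq0$. For
$x=(q,p)\in{\bf R}^{2N}$, the Hamiltonian is
\[
H=\tfrac12|p|^2+\tfrac12\omega^2\,q\cdot Gq+\tfrac14\lambda\sum_{i=1}^Nq_i^4,
\qquad G_{ij}=(2+\kappa)\delta_{ij}-\delta_{|i-j|,1}.
\]
The two end particles are coupled to baths at temperatures $T_1$ and $T_N$, in
units where Boltzmann's constant is one. Put $T=(T_1+T_N)/2$,
$\eta=(T_1-T_N)/2T$, and
\[
R=\diag(1,0,\dots,0,1),\qquad E=\diag(1,0,\dots,0,-1).
\]
With $\beta$ a standard Brownian motion and $\CN(x)=(0,\dots,0,q_1^3,\dots,q_N^3)$,
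the dynamics is $dx=(bx-\lambda\CN(x))\,dt+D^{1/2}d\beta$, where
\[
b=\begin{pmatrix}0&1\\-\omega^2G&-\gamma R\end{pmatrix},\qquad
D=\begin{pmatrix}0&0\\0&2\gamma T(R+\eta E)\end{pmatrix}.
\]
We write its generator as $L_\lambda=L_0-\lambda\,\CN\cdot\nabla$.

Along $\dot x=bx$, the harmonic energy decreases at the rate
$\gamma(p_1^2+p_N^2)$. If it is constant, then $p_1\equiv0$, and the equations of
motion give successively $p_2\equiv\dots\equiv p_N\equiv0$ and $q=0$. The
eigenvalues of $b$ therefore have negative real parts, and the equation
$b\Phi+\Phi b\tp=Q$ has the unique solution
$\Phi=-\int_0^\infty e^{bt}Qe^{b\tp t}dt$. For $\lambda=0$, the invariant measure
$\mu^0$ is the centered Gaussian whose covariance satisfies
\begin{equation}\label{lyap}
b\Phi^0+\Phi^0b\tp=-D.
\end{equation}

The $qp$ and $pp$ blocks of a covariance $\Phi$ are denoted by $\Phi_z$ and
$\Phi_y$. The temperature at site $i$ is $(\Phi_y)_{ii}$. The heat current from
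$i$ to $i+1$ is $(\Phi_z)_{i,i+1}$, up to a factor $\omega^2$.

In \cite{ls}, the invariant measure is assumed to exist and to be regular in
$\lambda$, and it is differentiated under the integral sign. We make this
explicit as follows.

\claim{Assumption 2.1.} {\sl For small $\lambda\geq0$ there is an invariant
probability measure $\mu^\lambda$ with finite second moments. There is a signed
measure $\mu^1$ with $\int(1+|x|^2)\,d|\mu^1|<\infty$ such that
$\frac{d}{d\lambda}\mu^\lambda(F)|_{\lambda=0+}=\mu^1(F)$ for all smooth $F$ of at
most quadratic growth.}

\medskip\noindent
Since $\mu^0$ is centered, the derivative of the covariance at $\lambda=0$ is then
$\Phi^1=\mu^1(x\otimes x)$.

\section{The equations for the first order}

\claim{Lemma 3.1.} {\sl Under Assumption 2.1, $\Phi^1$ is the solution of
\begin{equation}\label{first}
b\Phi^1+\Phi^1b\tp=3(P\Phi^0+\Phi^0P\tp),\qquad
P=\begin{pmatrix}0&0\\ \diag\bigl(\mu^0(q_i^2)\bigr)&0\end{pmatrix}.
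\end{equation}}

\pf For $F\in C_c^\infty$, differentiating $\mu^\lambda(L_\lambda F)=0$ gives
$\mu^1(L_0F)=\mu^0(\CN\cdot\nabla F)$. This extends to quadratic $F$ by dominated
convergence: if $\chi$ is a smooth cutoff, then
$L_0(\chi(\cdot/r)F)=O(1+|x|^2)$ uniformly in $r\geq1$, and $\mu^0$ has all
moments. Take $F=x\otimes x$, and use $\mu^1(1)=0$ and Wick's rule
$\mu^0(q_i^3x_j)=3\mu^0(q_i^2)\mu^0(q_ix_j)$.\epf

\claim{Remark.} The solution of (\ref{first}) has a meaning without
Assumption~2.1. Start the process $x^\lambda_t$ from $\mu^0$, and let
$S^\lambda_t={\bf E}(x^\lambda_t\otimes x^\lambda_t)$. Since
$L_\lambda H^m\leq C_m(1+H^m)$, all moments are bounded on bounded time intervals,
uniformly in $\lambda\leq1$. Duhamel's formula then gives
$x^\lambda_t-x^0_t=O(\lambda)$ in every $L^p$. By It\^o's formula and (\ref{lyap}),
\[
S^\lambda_t-\Phi^0=-\lambda\int_0^te^{b(t-u)}\,
{\bf E}\bigl(\CN(x^\lambda_u)\otimes x^\lambda_u+x^\lambda_u\otimes\CN(x^\lambda_u)\bigr)\,
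e^{b\tp(t-u)}\,du .
\]
By Wick's rule, $\lim_{t\to\infty}\partial_\lambda S^\lambda_t|_{\lambda=0+}$
exists and solves (\ref{first}). From now on, $\Phi^1$ denotes the solution of
(\ref{first}), and no assumption is used.

\medskip
Equation (\ref{first}) is also what one gets by replacing $b$ with $b-3\lambda P$
in (\ref{lyap}) and differentiating. Thus, to first order, the chain behaves like
a harmonic one with modified pinning. Let us then replace $G$ by
$K=G+\epsilon V$, where $V=\diag(v_i)$ and $\epsilon$ is small. Put
$\nu=\omega^2/\gamma^2$. The stationary covariance is
\[
T\begin{pmatrix}\omega^{-2}K^{-1}&0\\0&1\end{pmatrix}
+\eta T\begin{pmatrix}\omega^{-2}\hat X&\gamma^{-1}\hat Z\\
-\gamma^{-1}\hat Z&E+\hat Y\end{pmatrix},
\]
where the three blocks of (\ref{lyap}) say that $\hat Z$ is antisymmetric and that
the symmetric matrices $\hat X,\hat Y$ satisfy
\begin{equation}\label{blocks}
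E+\hat Y=\hat XK+\hat ZR,\qquad \nu[K,\hat Z]+\{R,\hat Y\}=0.
\end{equation}
Here $\{\cdot,\cdot\}$ is the anticommutator.

We recall the solution for $\epsilon=0$ \cite{rll,nak}. Define
$0\leq\ab<\alpha$, the matrix $M$ and the sequence $\phi$ by
\begin{gather*}
a=2+\kappa=2\cosh\ab,\qquad c=a+\nu=2\cosh\alpha,\\
M=G+\nu,\qquad \phi_n=\frac{\sinh(N-n)\alpha}{\sinh N\alpha}.
\end{gather*}
Thus $\phi_0=1$, $\phi_{2N-n}=-\phi_n$ and $\phi_{n-1}+\phi_{n+1}=c\phi_n$. Let
\[
X^0_{ij}=\phi_{i+j-1},\qquad Z^0_{ij}={\rm sgn}(j-i)\,\phi_{|j-i|},\qquad
\Sigma_{ij}=\delta_{i+1,j}-\delta_{i-1,j}.
\]
The recurrence for $\phi$ gives, entry by entry,
\begin{equation}\label{rll}
MX^0=E+RZ^0,\qquad MZ^0=\Sigma+RX^0 .
\end{equation}
These identities and their transposes show that
$(\hat X,\hat Y,\hat Z)=(X^0,-\nu X^0,Z^0)$ solves (\ref{blocks}) for $K=G$.

The derivatives $X,Y,Z$ of $\hat X,\hat Y,\hat Z$ at $\epsilon=0$ satisfy
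\begin{align}
Y&=XG+ZR+X^0V,\label{e1}\\
\nu[G,Z]+\{R,Y\}&=\nu[Z^0,V].\label{e2}
\end{align}
With $X,Y$ symmetric and $Z$ antisymmetric, the solution is unique, because the
homogeneous system is $b\Phi+\Phi b\tp=0$.

Finally, $\mu^0(q_i^2)=T\omega^{-2}(g_i+\eta\phi_{2i-1})$, where
\begin{equation}\label{g}
g_i=(G^{-1})_{ii}=\frac{\sinh i\ab\,\sinh(N+1-i)\ab}{\sinh\ab\,\sinh(N+1)\ab}.
\end{equation}
For $\kappa=0$, such ratios are understood as limits $\ab\to0$. Let $Y_1,Z_1$ be
the solution of (\ref{e1})--(\ref{e2}) for $v_i=g_i$, and $Y_2,Z_2$ the solution
for $v_i=\phi_{2i-1}$. By linearity,
\begin{equation}\label{dec}
\Phi^1_y=\frac{3T^2}{\omega^4}(\eta Y_1+\eta^2Y_2),\qquad
\Phi^1_z=\frac{3T^2}{\gamma\omega^4}(\eta Z_1+\eta^2Z_2).
\end{equation}

\section{Solving the equations}

For $K=G$, the matrices $\hat Y+\nu\hat X$ and
$\hat Z(K+\nu)-\nu^{-1}\hat YR$ reduce to $0$ and $\Sigma$. This suggests taking
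their derivatives as unknowns:
\begin{equation}\label{WU}
W=Y+\nu X=XM+ZR+X^0V,\qquad U=ZM-\nu^{-1}YR+Z^0V .
\end{equation}
The matrix $W$ is symmetric, and (\ref{e2}) says precisely that $U$ is
antisymmetric. The full matrices $X^0$ and $Z^0$ now drop out of the equations.

\claim{Lemma 4.1.} {\sl One has
\begin{align}
[G,W]&=\{R,U\},\label{A}\\
\nu[G,U]+RWG+GWR&=\nu[\Sigma,V].\label{B}
\end{align}}

\pf By (\ref{rll}),
\[
MW=MXM+EV+MZR+RZ^0V,
\]
and the first two terms are symmetric. Hence $[G,W]=MW-(MW)\tp=Q-Q\tp$, with
$Q=R(ZM+Z^0V)=RU+\nu^{-1}RYR$. This is (\ref{A}). In the same way,
\[
\nu MU=\nu MZM+\nu\Sigma V-MYR+\nu RX^0V,
\]
and the first term is antisymmetric. Hence
$\nu[G,U]=\nu MU+\nu(MU)\tp=\nu[\Sigma,V]-Q'-Q'^{\rm T}$, with
$Q'=R(YM-\nu X^0V)$. By (\ref{e1}), $Q'=RWG+\nu RZR$. Since $RZR$ is
antisymmetric, (\ref{B}) follows.\epf

\claim{Notation.} We write $\bar B_{ij}=B_{N+1-i,N+1-j}$, and call $B$ even if
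$\bar B=B$ and odd if $\bar B=-B$. Matrix entries with an index $0$ or $N+1$ are
zero.

\medskip
The matrices $G,R$ are even and $X^0,Z^0$ are odd. By uniqueness, if $V$ is even
or odd, then $X,Y,Z,W,U$ all have the opposite parity. Note that $\diag(g_i)$ is
even and $\diag(\phi_{2i-1})$ is odd.

The commutator with $G$ is the discrete wave operator,
\begin{equation}\label{wave}
[G,B]_{ij}=B_{i,j+1}+B_{i,j-1}-B_{i+1,j}-B_{i-1,j}.
\end{equation}
Its sums along antidiagonals and diagonals telescope: for $1\leq k\leq n<N$,
\begin{align}
\sum_{i=1}^k[G,B]_{i,n+1-i}&=B_{1,n+1}-B_{k+1,n+1-k}+B_{k,n-k},\label{anti}\\
\sum_{i=1}^{N-n}[G,B]_{i,i+n}&=B_{1,n}-B_{N+1-n,N}.\label{along}
\end{align}
Also, the diagonal entries of (\ref{e2}) read
$\nu(Z_{i,i+1}-Z_{i-1,i})=-R_{ii}Y_{ii}$, which expresses conservation of energy:
\begin{equation}\label{cons}
\nu Z_{i,i+1}=-Y_{11}=Y_{NN},\qquad 1\leq i<N.
\end{equation}

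\claim{Lemma 4.2.} {\sl If $[G,B]_{ij}=0$ for $1<i,j<N$ and $\bar B\tp=-B$, then
$B$ is a Hankel matrix, that is, $B_{ij}$ depends only on $i+j$.}

\pf By (\ref{wave}), $B_{i+1,j+1}-B_{ij}$ depends only on $i+j$ for
$1\leq i,j<N$. Write it as $\psi_{i+j+2}-\psi_{i+j}$. Then $B_{ij}-\psi_{i+j}$
depends only on $j-i$, so $B$ is a Hankel matrix plus a Toeplitz matrix. The map
$B\mapsto\bar B\tp$ fixes every Toeplitz matrix and sends Hankel matrices to Hankel
matrices. Thus $2B=B-\bar B\tp$ is Hankel.\epf

For even $V$, the answer involves the operator
$(\CM u)_n=cu_n-u_{n-1}-u_{n+1}$ on sequences $u_1,\dots,u_{N-1}$, with
$u_0=u_N=0$. Let $\Gamma=\nu\CM^{-1}$. This symmetric matrix has entries
\begin{equation}\label{green}
0<\Gamma_{nm}=\nu\,\frac{\sinh m\alpha}{\sinh\alpha}\,\phi_n
\leq\frac{\nu\,e^{-\alpha(n-m)}}{2\sinh\alpha},\qquad m\leq n .
\end{equation}
Define two sequences $d,f$ on $\{1,\dots,N-1\}$ by
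\begin{equation}\label{df}
\begin{aligned}
d_{2i-1}&=0,& d_{2i}&=v_{i+1}-v_i,\\
f_{2i-1}&=v_i\phi_{2i-1},\qquad&
f_{2i}&=\frac12\sum_{m=i+1}^{N-i}v_m(\phi_{2m-2}-\phi_{2m}).
\end{aligned}
\end{equation}

\claim{Proposition 4.3.} {\sl If $V$ is even, then $Y_{ii}=\tau_{2i-1}$ for
$2i\leq N$, where
\begin{equation}\label{even}
\tau=(1-\Gamma)\Gamma d+\Gamma f .
\end{equation}}

\pf The matrix $W$ is symmetric and odd. By (\ref{A}) and Lemma~4.2,
$W_{ij}=w_{i+j-1}$, with $w_{2N-n}=-w_n$. Set $w_0=0$. The first row of (\ref{A})
gives $U_{1,n+1}=w_n$ for $1\leq n<N$. (For $n=N-1$, both sides appear doubled.)
Now sum (\ref{B}) over $i+j=n+1$, using (\ref{anti}) with $k=n$:
\[
2\nu w_n+2(aw_n-w_{n-1}-w_{n+1})=2\nu d_n .
\]
Since $w_0=w_N=0$, this means that $w=\Gamma d$.

Next, read $X$ along its diagonal in a zigzag: $\xi_{2i-1}=X_{ii}$ and
$\xi_{2i}=X_{i,i+1}$. Then $\xi_0=0$ and $\xi_{2N-n}=-\xi_n$. Put
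\[
F_n=w_n-(c\xi_n-\xi_{n-1}-\xi_{n+1}),\qquad 0<n<2N,
\]
so that $F_{2N-n}=-F_n$. The diagonal of $W=XM+ZR+X^0V$ gives
$F_{2i-1}=v_i\phi_{2i-1}$. For $1<m<N$, its entries $(m-1,m)$ and $(m+1,m)$ give
\[
F_{2m-2}-v_m\phi_{2m-2}=X_{mm}-X_{m-1,m+1}=F_{2m}-v_m\phi_{2m}.
\]
Summing over $i<m\leq N-i$ yields $2F_{2i}=F_{2i}-F_{2N-2i}=2f_{2i}$. Thus
$\CM\xi=w-f$, and $Y_{ii}$ is the entry $2i-1$ of
$w-\nu\xi=w-\Gamma w+\Gamma f$.\epf

\claim{Proposition 4.4.} {\sl If $V$ is odd, then $Y_{11}=0$, and
\begin{equation}\label{odd}
Y_{k+1,k+1}-Y_{kk}=-2\nu\,\phi_{2k}\,(v_1+\dots+v_k),\qquad 1\leq k<N/2.
\end{equation}}

\pf Since $Y$ is even, (\ref{cons}) gives $Y_{11}=0$.

Let $U'$ be obtained from $U$ by setting to zero the entries with $i+j$ even. The
matrix $[\Sigma,V]$ is supported on $|i-j|=1$. So (\ref{B}) and (\ref{wave}) show
that $[G,U']_{ij}=0$ for $1<i,j<N$. As $U'$ is even and antisymmetric, it is Hankel
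by Lemma~4.2. It is then also symmetric, hence zero. In particular $U_{1,2k}=0$.

Put $\sigma_n=v_1+\dots+v_n$, so that $\sigma_{N-n}=\sigma_n$ and $\sigma_N=0$.
Sum (\ref{e2}) along the diagonal $j-i=2k$. By (\ref{along}), and since $Y,Z$ are
even, one gets
\[
Y_{1,2k+1}+\nu Z_{1,2k}=-\nu\phi_{2k}\sigma_{2k}.
\]
The symmetry of $Y$ in (\ref{e1}) means that $[G,X]=\{R,Z\}-[V,X^0]$. With
(\ref{A}), this gives $[G,Y]=\{R,U-\nu Z\}+\nu[V,X^0]$. Applying (\ref{anti}) with
$n=2k$, we find
\[
Y_{1,2k+1}-Y_{k+1,k+1}+Y_{kk}=-\nu Z_{1,2k}+\nu\phi_{2k}(2\sigma_k-\sigma_{2k}).
\]
The difference of the last two displays is (\ref{odd}).\epf

\section{The first-order correction}

We now insert the two perturbations that occur in (\ref{dec}). Let $s=1$ if
$\kappa>0$ and $s=2$ if $\kappa=0$. All constants, including those implicit in
$O(\cdot)$, depend only on $\nu$ and $\kappa$.

\claim{Theorem 5.1.} {\sl
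\begin{enumerate}
\item[(a)] The term $Z_2$ does not contribute to the current. For $1\leq i<N$,
\[
(\Phi^1_z)_{i,i+1}=\frac{3T(T_1-T_N)}{2\gamma\omega^4}\,J_N,
\]
where $J_N=-(Y_1)_{11}/\nu$ is bounded in $N$ and converges as $N\to\infty$.
\item[(b)] The matrix $Y_1$ is odd, and for $1\leq i\leq(N+1)/2$,
\begin{equation}\label{Y1}
(Y_1)_{ii}=-\frac{\nu(2+\kappa)}{(4+\nu+2\kappa)^2}\,
\frac{\sinh(N+1-2i)\ab}{\sinh(N+1)\ab}+O(i^se^{-2\alpha i}).
\end{equation}
\item[(c)] The matrix $Y_2$ is even, and for $1\leq i\leq(N+1)/2$,
\begin{equation}\label{Y2}
(Y_2)_{ii}=-\frac{2\nu}{(\nu+\kappa)(2+\nu+\kappa)(4+\nu+\kappa)}+O(e^{-2\alpha i}).
\end{equation}
\end{enumerate}}

For $\kappa>0$, the contribution of $Y_1$ thus decays into the bulk like
$e^{-2\ab i}$, more slowly than the harmonic profile. For $\kappa=0$, the leading
term of (\ref{Y1}) is
\[
\frac{2\nu}{(4+\nu)^2}\Bigl(\frac{2i}{N+1}-1\Bigr).
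\]
Since $\eta$ has the sign of $T_1-T_N$, this linear profile rises towards the
colder bath. The contribution of $Y_2$ lowers the bulk temperature whenever
$T_1\neq T_N$.

The parities in the theorem were established in Section~4. For the estimates, we
use
\begin{equation}\label{phib}
\phi_n\geq0,\qquad 0\leq e^{-\alpha n}-\phi_n\leq e^{-\alpha(2N-n)},
\qquad 0\leq n\leq N .
\end{equation}

\subsection{The heat current}

By (\ref{cons}) and Proposition~4.4, $(Z_2)_{i,i+1}=0$. By (\ref{cons}) and
Proposition~4.3, $(Z_1)_{i,i+1}=-\tau_1/\nu$, where $\tau$ is computed with $v=g$.

Formula (\ref{g}) gives $0<g_m\leq Cm^{s-1}$ and $g_{i+1}-g_i=\ell_{2i}$, where
\[
\ell_n=\frac{\sinh(N-n)\ab}{\sinh(N+1)\ab}\in[0,e^{-\ab n}],\qquad 0\leq n\leq N.
\]
In particular $|d_n|\leq1$. In the sum defining $f_{2i}$, the terms are positive
and invariant under $m\mapsto N+1-m$. For $m\leq(N+1)/2$, they are at most
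$2g_me^{-\alpha(2m-2)}$. Hence
\begin{equation}\label{fb}
0\leq f_n\leq Cn^{s-1}e^{-\alpha n}.
\end{equation}
So $d$ and $f$ are uniformly bounded, and by (\ref{green}) so are the row sums of
$\Gamma$. Therefore $\tau$ is uniformly bounded. Each $d_n$, $f_n$ and
$\Gamma_{nm}$ converges as $N\to\infty$, and $\tau_1$ converges by dominated
convergence. This proves (a).

\subsection{The temperature profile}

Put $\tilde\ell_n=(-1)^n\ell_n$, so that $d=\frac12(\ell+\tilde\ell)$. The
three-term expression $cu_n-u_{n-1}-u_{n+1}$ multiplies $\ell$ by $\nu$ and
$\tilde\ell$ by $c+a$, and it annihilates $\phi$. Subtracting $\ell_0\phi$ restores
the boundary condition at $n=0$. With $\theta=\nu/(c+a)$, we thus have
\[
\Gamma\ell=\ell-\ell_0\phi,\qquad \Gamma\tilde\ell=\theta(\tilde\ell-\ell_0\phi).
\]
Substitution in (\ref{even}) gives the exact formula
\begin{equation}\label{exact}
\tau=A\tilde\ell+r,\qquad
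r=\Gamma\Bigl(f+\frac{1+\theta}2\,\ell_0\phi\Bigr)-A\ell_0\phi,
\end{equation}
where $A=\frac12\theta(1-\theta)=\nu a/(c+a)^2$. By (\ref{green}), (\ref{phib}) and
(\ref{fb}),
\[
|r_n|\leq C\sum_{m\geq1}e^{-\alpha|n-m|}\,m^{s-1}e^{-\alpha m}\leq C'n^se^{-\alpha n}.
\]
Taking $n=2i-1$ proves (b) for $2i\leq N$. If $2i=N+1$, then $(Y_1)_{ii}$ and the
leading term both vanish. The sign of the slope is now visible: the smooth part
$\ell$ of $d$ is removed by $1-\Gamma$, and the alternating part that survives is
negative at the odd indices $n=2i-1$.

For $Y_2$, Proposition~4.4 gives the exact formula
\[
(Y_2)_{ii}=-2\nu\sum_{1\leq m\leq k<i}\phi_{2m-1}\,\phi_{2k},
\qquad 1\leq i\leq(N+1)/2 .
\]
By (\ref{phib}), replacing $\phi_n$ with $e^{-\alpha n}$ changes each term by at
most $2e^{-\alpha(2N-2k+2m-1)}$. The total change is
$O(e^{-2\alpha(N-i)})=O(e^{-2\alpha i})$. Removing the restriction $k<i$ then adds
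another $O(e^{-2\alpha i})$. What remains is a product of two geometric series,
\[
\sum_{1\leq m\leq k}e^{-\alpha(2m-1)}e^{-2\alpha k}
=\frac1{2\sinh\alpha}\cdot\frac1{2\sinh2\alpha}=\frac1{(c-2)\,c\,(c+2)} .
\]
This is (\ref{Y2}), and the proof of Theorem~5.1 is complete.\epf

\claim{Remark.} We compare with the formulas in Section~6.2 of the arXiv version
of \cite{ls}. There, (\ref{Y2}) has the larger error $O(e^{-\alpha i})$. In
(\ref{Y1}), one factor $1/(4+\nu+2\kappa)=1/(c+a)$ appears there as the sum
\[
\rho_1-\rho_0=\sum_{n=1}^{N-1}u_n\phi_n,\qquad
u_n=(-1)^{n+1}\frac{\sinh n\ab}{\sinh\ab}.
\]
Since $(\CM\phi)_n=\delta_{n1}$, summation by parts gives
$(c+a)(\rho_1-\rho_0)=1-u_N\phi_{N-1}$. The last term is
$O(N^{s-1}e^{-(\alpha-\ab)N})$, so the two leading terms differ by
$O(i^{s-1}e^{-2\alpha i})$, which is within our error.

The error in (\ref{Y1}) is written in \cite{ls} as $O(e^{-2\alpha i})$. The
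exponent is correct, but the factor $i^s$ cannot be omitted. Indeed, $\Gamma$ and
$f$ have nonnegative entries. Keeping only $f_1,f_3,\dots,f_{2i-1}$ in
(\ref{exact}) and using (\ref{green}), we get
\[
\liminf_{N\to\infty}r_{2i-1}\geq
\Bigl(\nu\sum_{m=1}^i\lim_{N\to\infty}g_m-C\Bigr)e^{-2\alpha i}.
\]
The limit of $g_m$ equals $m$ for $\kappa=0$ and is at least $e^{-\ab}$ for
$\kappa>0$. The error term in (\ref{Y1}) is therefore of the optimal order.

\end{document}
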